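\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\renewcommand{\labelenumi}{\upshape (\roman{enumi})}

\begin{document}

\title[From Dade's conjecture to Alperin-McKay]{A short proof that
Dade's ordinary conjecture implies the Alperin-McKay conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kessar and Linckelmann deduced the Alperin-McKay conjecture from Dade's
ordinary conjecture. We give a simpler proof, by induction on the group
order, which does not need Murai's theorem on minimal counterexamples.
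\end{abstract}

\maketitle

The Alperin-McKay conjecture was derived by Dade \cite{DadeII} from his
projective conjecture, and the McKay conjecture was derived by Navarro
\cite[Theorem 9.27]{Nav18} from the block-free form of Dade's ordinary
conjecture \cite[6.3]{DadeI}. This note gives a simpler proof of the
following result of Kessar and Linckelmann \cite[Theorem 1]{KL}.
Throughout, $p$ is a fixed prime, groups are finite, and blocks are
$p$-blocks.

\begin{thm} \label{thm:main}
Suppose that every block of every finite group satisfies Dade's ordinary
conjecture. Then every block of every finite group satisfies the
Alperin-McKay conjecture.
\end{thm}

The proof in \cite{KL} starts from a theorem of Murai \cite{Mu11}, by
which $O_p(G)$ is central in a counterexample with $|G:Z(G)|$ minimal. It
removes this central subgroup by an argument of Sambale \cite{Sa}, and
ends with a cancellation among chains in the fusion system of the block.
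Mason's later treatment \cite[Theorem 3.6]{Mason} quotes the reduction to
$O_p(G)=1$ from \cite{KL}, and Rossi's analogue for character triples
\cite[\S 4]{Rossi} also first makes $O_p(G)$ central.

Our observation is that centrality is not needed. Sambale's argument can
be made to work for an invariant linear character of any normal
$p$-subgroup. The Clifford correspondence then removes an abelian normal
$p$-subgroup directly, as it is well known to do for the McKay
conjecture. Murai's theorem drops out, and one counting formula (Lemma
\ref{lem:count}) settles both cases $O_p(G)\neq 1$ and $O_p(G)=1$,
without source idempotents or chains of Brauer pairs. Two tools are
retained from the earlier proof, namely transfer in fusion systems and
the Brou\'e-Puig construction. They are needed only for Lemma
\ref{lem:twist} and are stated just before it.

We work over a $p$-modular system $(K,\CO,k)$ with $k$ algebraically
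closed and $K$ large enough for the groups at hand. The \emph{defect} of
$\chi\in\Irr(G)$ is the integer $d$ with $p^d\chi(1)_p=|G|_p$. If $\chi$
lies in a block $B$ with defect group $P$, then $p^d\leq |P|$, and
$\Irr_0(B)$ is the set of those $\chi$ for which equality holds. Given an
irreducible character $\lambda$ of a normal subgroup, we write
$\Irr_0(B|\lambda)$ for the set of members of $\Irr_0(B)$ lying over
$\lambda$. Block induction is taken in Brauer's sense, and an equation
$b^G=B$ includes the assertion that $b^G$ is defined. We use the
following textbook facts; see \cite[4.8, 4.13, 4.17, 6.2, 9.9]{Nav98} and
\cite[Lemma 5.3.4]{NT}.

\begin{itemize}
\item[(B1)] A normal $p$-subgroup of $G$ lies in every defect group of
every block of $G$. If $b^G=B$, then each defect group of $b$ lies in a
defect group of $B$.
\item[(B2)] If $L\leq H\leq G$ and $c$ is a block of $L$ with $c^H=b$,
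then $c^G=B$ if and only if $b^G=B$. If $\psi\in\Irr(b)$ and $\psi^G$ is
irreducible, then $b^G$ is defined and contains $\psi^G$.
\item[(B3)] Induction is a bijection, the Brauer correspondence, from the
blocks of $N_G(P)$ with defect group $P$ to the blocks of $G$ with defect
group $P$.
\item[(B4)] If $A$ is a normal $p$-subgroup of $G$, then each block
$\bar b$ of $G/A$ is dominated by a unique block $B$ of $G$, meaning that
$\Irr(\bar b)\subseteq\Irr(B)$. If $P$ is a defect group of $B$, then
$P/A$ contains a defect group of $\bar b$.
\end{itemize}

From now on $B$ is a block of a group $G$, with defect group $P$, and $C$
is its Brauer correspondent in $N=N_G(P)$. By (B1) and (B3), $C$ is the
only block of $N$ which induces to $B$. The Alperin-McKay conjecture for
$B$ is the equality $|\Irr_0(B)|=|\Irr_0(C)|$.

The first lemma is known (cf.\ \cite[Theorem 4.4]{Mu94} and
\cite[Lemma 3]{KL}); taking a trace proves it.

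\begin{lem} \label{lem:linear}
If $\chi\in\Irr_0(B)$, then $\chi|_P$ has a linear constituent.
\end{lem}

\begin{proof}
The block idempotent of $B$ equals $\Tr_P^G(a)$ for some
$a\in(\CO G)^P$. Thus $\chi(1)=|G:P|\chi(a)$, and so $\chi(a)$ is a unit
of $\CO$. Write the restriction to $P$ of a $KG$-module affording $\chi$
as $\bigoplus_\theta S_\theta\otimes_K M_\theta$, where $\theta$ runs
over the irreducible constituents of $\chi|_P$, the module $S_\theta$
affords $\theta$, and $P$ acts trivially on $M_\theta$. By Schur's lemma
$a$ acts as $\bigoplus_\theta 1\otimes a_\theta$, whence
$\chi(a)=\sum_\theta\theta(1)\tr(a_\theta)$. The eigenvalues of $a$ are
integral over $\CO$, so $\tr(a_\theta)\in\CO$. Hence some $\theta(1)$ is
prime to $p$, and therefore equal to $1$.
\end{proof}

Fix a maximal $B$-Brauer pair $(P,e_P)$. The associated fusion system
$\CF$ on $P$ is saturated \cite[Theorem IV.3.2]{AKO}, and its morphisms
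are induced by conjugation in $G$. By Broto, Levi and Oliver
\cite[Proposition 5.5]{BLO}, there is a finite $P$-$P$-biset $\Omega$,
free on either side, such that
\begin{enumerate}
\item if $ux=xv$ with $u,v\in P$ and $x\in\Omega$, then $u$ and $v$ are
$\CF$-conjugate;
\item for each $\varphi:Q\to P$ in $\CF$ there is a permutation $t$ of
$\Omega$ with $t(uxv)=\varphi(u)t(x)v$ for all $u\in Q$, $x\in\Omega$,
$v\in P$;
\item the integer $n=|\Omega|/|P|$ is prime to $p$.
\end{enumerate}

Call a linear character $\eta$ of $P$ \emph{stable} if it agrees on
$\CF$-conjugate elements. By Brou\'e and Puig \cite{BP} (see also
\cite{Rob}), the group of stable linear characters acts on $\Irr(B)$ by
\begin{equation} \label{eq:star}
(\eta*\chi)(us)=\sum_e \eta(u_e)\,\chi(use)\ .
\end{equation}
Here $u$ is a $p$-element of $G$, $s$ is a $p'$-element of $C_G(u)$, and
$e$ runs over the idempotents of the blocks of $\CO C_G(u)$ which induce
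to $B$. The element $u_e\in P$ is $u^g$, for any $g\in G$ such that
$(\langle u\rangle,e)^g\leq(P,e_P)$. The identity $1_P*\chi=\chi$ is
Brauer's second main theorem.

For central $A$, the next lemma is contained in \cite{Sa} and
\cite[Lemmas 2--4]{KL}, where transfer enters through
\cite[Lemma 4.3]{DGMP}.

\begin{lem} \label{lem:twist}
Let $\lambda$ be a $G$-invariant linear character of a normal
$p$-subgroup $A$ of $G$. If $\lambda$ extends to $P$, then
$|\Irr_0(B|\lambda)|=|\Irr_0(B|1_A)|$. Otherwise $\Irr_0(B|\lambda)$ is
empty.
\end{lem}

\begin{proof}
A character in $\Irr_0(B|\lambda)$ restricts to $A$ as a multiple of
$\lambda$, so the linear constituent given by Lemma \ref{lem:linear}
extends $\lambda$. This proves the second assertion.

Suppose that $\mu\in\Irr(P)$ extends $\lambda$. Choose representatives
$x_1,\dots,x_n$ of the right $P$-orbits on $\Omega$. For $u\in P$ write
$ux_j=x_{\pi(j)}v_j$, with $\pi$ a permutation and $v_j\in P$, and put
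$\eta(u)=\prod_j\mu(v_j)$. As for the classical transfer, $\eta$ is a
linear character of $P$ which does not depend on the choice of the $x_j$.
In the situation of (ii) we have $\varphi(u)t(x_j)=t(x_{\pi(j)})v_j$, so
$\eta$ is stable.

Let $u\in A$. If $j$ lies in a cycle of $\pi$ of length $r$, then
$u^rx_j=x_jv$, where $v$ is the product of the $v_i$ along that cycle. By
(i), $v$ is $G$-conjugate to $u^r$, so $v\in A$ and
$\mu(v)=\lambda(u)^r$. Thus $\eta|_A=\lambda^n$. By (iii), after
replacing $\eta$ by a power we have $\eta|_A=\lambda$.

Now $\eta(u_e)=\lambda(u)$ in \eqref{eq:star} whenever $u\in A$, because
$u_e$ is $G$-conjugate to $u$. Hence
$(\eta*\chi)|_A=\lambda\cdot\chi|_A$ for all $\chi\in\Irr(B)$. The
permutation $\chi\mapsto\eta*\chi$ of $\Irr(B)$ therefore preserves
degrees and maps $\Irr_0(B|1_A)$ onto $\Irr_0(B|\lambda)$.
\end{proof}

\begin{lem} \label{lem:quotient}
Let $A$ and $\lambda$ be as in Lemma \ref{lem:twist}. If all blocks of
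$G/A$ satisfy the Alperin-McKay conjecture, then
$|\Irr_0(B|\lambda)|=|\Irr_0(C|\lambda)|$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:twist}, applied to $B$ and to $C$, we may take
$\lambda=1_A$. Use bars for images modulo $A$, so that
$\bar N=N_{\bar G}(\bar P)$. By (B4), $\Irr_0(B|1_A)$ is the disjoint
union of the sets $\Irr_0(\bar b)$, where $\bar b$ runs over the blocks
of $\bar G$ with defect group $\bar P$ which are dominated by $B$. The
same holds for $C$ and $\bar N$. It remains to see that the Brauer
correspondence matches these two sets of blocks.

Let $\bar c$ be a block of $\bar N$ with defect group $\bar P$, dominated
by the block $c$ of $N$. On central characters, block induction is
composition with the truncation map $Z(kG)\to Z(kN)$, and domination is
composition with reduction modulo $A$. Truncation commutes with this
reduction, as $A\leq N$. So $c^G$ is the block dominating
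$\bar c^{\,\bar G}$, and it equals $B$ if and only if $c=C$.
\end{proof}

For $H\leq G$, let $\bk_d(H)$ be the number of irreducible characters of
$H$ of defect $d$ whose block induces to $B$. When $p^d=|P|$ we write
simply $\bk(H)$, and we write $\bk(H|\lambda)$ for the number of these
characters which lie over $\lambda$. Thus $\bk(G)=|\Irr_0(B)|$ and
$\bk(N)=|\Irr_0(C)|$.

\begin{lem} \label{lem:count}
Let $A\leq H\leq G$, with $A$ a normal $p$-subgroup of $G$, and let
$\lambda$ be an $H$-invariant linear character of $A$. If all blocks of
$H/A$ satisfy the Alperin-McKay conjecture, then
$$\bk(H|\lambda)=\sum_Q \bk(N_H(Q)|\lambda)\ ,$$
where $Q$ runs over the defect groups of $B$ contained in $H$, up to
$H$-conjugacy.
\end{lem}

\begin{proof}
By (B1), a block $b$ of $H$ with $b^G=B$ can contribute to the left side
only if one of the groups $Q$ is a defect group of $b$, and then it
contributes $|\Irr_0(b|\lambda)|$. Again by (B1), every block $c$ of
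$N_H(Q)$ with $c^G=B$ has defect group $Q$, and so contributes
$|\Irr_0(c|\lambda)|$ to the right side. By (B2) and (B3), the map
$c\mapsto c^H$ is a bijection between these two collections of blocks.
Corresponding blocks contribute equally, by Lemma \ref{lem:quotient}
applied to $H$.
\end{proof}

We shall apply this to the stabilisers $H=G_x$ of the points of a finite
$G$-set $X$. Write $X/G$ for a set of orbit representatives and $X^P$ for
the set of points fixed by $P$. Let $f$ be a $G$-invariant integer valued
function on the pairs $(x,Q)$, where $x\in X$ and $Q\leq G_x$ is a defect
group of $B$. Then
\begin{equation} \label{eq:swap}
\sum_{x\in X/G}\ \sum_Q f(x,Q)=\sum_{x\in X^P/N} f(x,P)\ ,
\end{equation}
where $Q$ is taken up to $G_x$-conjugacy. Indeed, each side is the sum of
$f$ over representatives of the $G$-orbits of pairs.

\begin{pro} \label{pro:normal}
Let $A$ be an abelian normal $p$-subgroup of $G$. If all blocks of all
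subgroups of $G/A$ satisfy the Alperin-McKay conjecture, then so does
$B$.
\end{pro}

\begin{proof}
Put $X=\Irr(A)$. The Clifford correspondence preserves defects, so by
(B2) we have
$$\bk(G)=\sum_{\lambda\in X/G}\bk(G_\lambda|\lambda)\ ,\qquad
\bk(N)=\sum_{\lambda\in X/N}\bk(N_\lambda|\lambda)\ .$$
A block of $N_\lambda$ which contributes to the second sum induces to
$C$, whose only defect group is $P$. Its own defect groups lie in $P$ by
(B1) and have order at least $|P|$, so $P\leq N_\lambda$. Thus only the
$\lambda\in X^P$ contribute to that sum. Applying Lemma \ref{lem:count}
to each term of the first sum, and then \eqref{eq:swap}, we obtain
\[
\bk(G)=\sum_{\lambda\in X^P/N}\bk(N_\lambda|\lambda)=\bk(N)\ .\qedhere
\]
\end{proof}

Let $\CN$ be the $G$-set of chains $\sigma=(Q_0<\cdots<Q_m)$ of
nontrivial $p$-subgroups of $G$, with $m\geq 0$ and each $Q_i$ normal in
$Q_m$. Put $|\sigma|=m$. Dade's ordinary conjecture for $B$ says that if
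$O_p(G)=1$ and $P\neq 1$, then
\begin{equation} \label{eq:Dade}
\bk_d(G)=\sum_{\sigma\in\CN/G}(-1)^{|\sigma|}\,\bk_d(G_\sigma)
\end{equation}
for all $d\geq 0$. This is \cite[6.3]{DadeI} with the term of the trivial
chain moved to the left, and with normal chains in place of radical
chains, which does not alter the sum (see \cite[Proposition 3.3]{KR} and
\cite[\S 3]{DadeI}).

The last step is \cite[Proposition 7]{KL}. We prove it by the familiar
device of fixing the defect group before pairing off chains; compare
\cite[\S 4]{IN} and \cite{Mason}.

\begin{pro} \label{pro:Dade}
Assume that $O_p(G)=1$ and that $B$ satisfies Dade's ordinary conjecture.
If all blocks of all proper subgroups of $G$ satisfy the Alperin-McKay
conjecture, then so does $B$.
\end{pro}

\begin{proof}
We may assume $P\neq 1$, since otherwise $B=C$. Each $G_\sigma$ is a
proper subgroup of $G$, because $O_p(G)=1$. So \eqref{eq:Dade}, Lemma
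\ref{lem:count} with $A=1$, and \eqref{eq:swap} give
$$\bk(G)=\sum_{\sigma\in\CN^P/N}(-1)^{|\sigma|}\,\bk(N_\sigma)\ .$$
Suppose that $\sigma\in\CN^P$ and $\bk(N_\sigma)\neq 0$. Then
$N_\sigma=N_{G_\sigma}(P)$ has a block with defect group $P$ by (B1), and
hence so has $G_\sigma$ by (B3). The last term of $\sigma$ is a normal
$p$-subgroup of $G_\sigma$, so it lies in $P$. We may therefore restrict
the sum to the chains of nontrivial normal subgroups of $P$.

Apart from the one-term chain $(P)$, these chains fall into pairs: delete
$P$ if it is the last term, and append it otherwise. This pairing is
$N$-equivariant, preserves $N_\sigma$, and changes the parity of
$|\sigma|$. Only the term of $(P)$ survives, and it is $\bk(N)$.
\end{proof}

Theorem \ref{thm:main} is now proved by induction on $|G|$. If
$O_p(G)\neq 1$, apply Proposition \ref{pro:normal} with $A=Z(O_p(G))$.
If $O_p(G)=1$, apply Proposition \ref{pro:Dade}.

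\begin{rem}
The induction passes only to subgroups and quotients. So the
Alperin-McKay conjecture holds for all blocks of a given group $G$ as
soon as \eqref{eq:Dade} holds for all blocks of positive defect of the
sections $H$ of $G$ with $O_p(H)=1$, with $d$ equal in each case to the
defect of the block. In particular, Theorem \ref{thm:main} remains true
within any class of finite groups closed under subgroups and quotients.
\end{rem}

\end{document}
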